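\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ds}{\displaystyle}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\begin{document}

\begin{center}
{\bf \large The Precessions of a Heavy Rigid Body \\
with a Vertical or a Barycentric Axis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

A motion of a rigid body about a fixed point is a precession if an axis fixed in the body keeps a constant angle with an axis fixed in space. For a heavy body, apart from rotations about a fixed axis, five families of precessions are classical. They are named after Lagrange, Hess [1], Grioli [2], Bressan [3], and Dokshevich [4]; see the survey [5]. In each of them, either the axis in space is vertical or the axis in the body passes through the center of mass. Uniqueness is known under restrictions on the angular velocities, such as their constancy [2, 5--7]. In this paper, we prove without such restrictions that there are no other precessions with a vertical or a barycentric axis. We also show that the list is incomplete for arbitrary axes: the motions found by Steklov [8] turn out to be precessions.

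Let $A$ be the inertia tensor at the fixed point. It is positive definite, and its eigenvalues satisfy the triangle inequalities $A_i\leqslant A_j+A_k$. Let ${\bs\nu}$ be the unit vector of gravity, and let ${\bf s}\ne0$ be the radius vector of the center of mass multiplied by the weight. The equations of motion
$$
{\bf M}'={\bf M}\times{\bs\omega}+{\bf s}\times{\bs\nu},\quad
{\bs\nu}'={\bs\nu}\times{\bs\omega},\quad {\bf M}=A{\bs\omega} \eqno(1)
$$
have the energy and area integrals
$$
{\bf M}\cdot{\bs\omega}=2(h+{\bf s}\cdot{\bs\nu}),\quad {\bf M}\cdot{\bs\nu}=k. \eqno(2)
$$
In a precession, ${\bf a}\cdot{\bs\gamma}=c={\rm const}$, where the unit vector ${\bf a}$ is fixed in the body and the unit vector ${\bs\gamma}$ is fixed in space, ${\bs\gamma}'={\bs\gamma}\times{\bs\omega}$. We call a precession \textit{proper} if it is neither a state of rest nor a rotation about a fixed axis. Then $\sigma=\sqrt{1-c^2}>0$.

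Choose the body axes so that ${\bf e}_3={\bf a}$ and $A_{23}=0$. Write
$$
{\bs\gamma}=\sigma{\bf m}+c\,{\bf a},\quad {\bf m}=(\sin\varphi,\cos\varphi,0),\quad
{\bf n}=(\cos\varphi,-\sin\varphi,0).
$$
Differentiating ${\bf a}\cdot{\bs\gamma}=c$, we obtain
$$
{\bs\omega}=p\,{\bf a}+q{\bs\gamma}=Q{\bf m}+r{\bf a},\qquad p=\varphi',\quad Q=\sigma q,\quad r=p+cq.
$$
The functions $p,q$ are analytic in $t$. For a proper precession, neither of them vanishes identically. Denote
$$
\begin{array}{c}
C=A_{33},\quad \ve=A_{13},\quad \beta=A_{22},\quad \eta=A_{11}-A_{22},\\[2mm]
\alpha=\frac12(A_{11}+A_{22}),\quad \delta=\frac12\eta-iA_{12},\quad g=\ve^2-C\eta.
\end{array}
$$

Following Kovalevskaya [9], we use the complex components $x_\pm=x_1\pm ix_2$ of vectors and examine the complex singularities of the motion. Put $u=\sin\varphi+i\cos\varphi$ and $\partial=-i\,d/dt$. Then $\partial u=-pu$, $\omega_\pm=Qu^{\pm1}$,
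$$
M_+=\alpha\omega_++\overline\delta\omega_-+\ve r,\quad
M_-=\alpha\omega_-+\delta\omega_++\ve r,\quad
M_3=\frac\ve2(\omega_++\omega_-)+Cr, \eqno(3)
$$
and the first equation of (1) becomes
$$
\begin{array}{l}
\partial M_\pm=\pm(M_3\omega_\pm-rM_\pm+s_3\nu_\pm-s_\pm\nu_3),\\[1mm]
2\,\partial M_3=M_+\omega_--M_-\omega_++s_+\nu_--s_-\nu_+.
\end{array} \eqno(4)
$$
The Hess condition, that ${\bf a}$ be orthogonal to a circular section of the gyration ellipsoid, reads
$$
2C\delta=\ve^2,\quad\mbox{that is,}\quad A_{12}=g=0. \eqno(5)
$$

In this notation, the classical families are the precessions with the following properties.

\vspace{1mm}
(L) \textit{Lagrange}: $\delta=\ve=0$, ${\bf s}\parallel{\bf a}$, the vector ${\bs\gamma}$ is vertical, and $p,q$ are constant.

(H) \textit{Hess}: (5) holds, $\ve\ne0$, ${\bf s}\parallel{\bf a}$, $M_3=0$, the vector ${\bs\gamma}$ is vertical, and $q$ is constant.

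(G) \textit{Grioli}: $\delta=0$, $\ve\ne0$, ${\bf s}\parallel{\bf a}$, $c=0$, and $p^2=q^2=|{\bf s}|/\sqrt{C^2+\ve^2}$.

(B) \textit{Bressan}: (5) holds, $\ve\ne0$, ${\bf s}\parallel{\bf a}$, $M_3=0$, $c=0$, and ${\bs\gamma}$ is horizontal.

(D) \textit{Dokshevich}: ${\bs\gamma}={\bs\nu}$, $k=0$, $A_{12}=s_2=0$, $c\,\ve\eta g s_1\ne0$, and
$$
\beta\eta(3\ve^2+g)+g(\eta^2+4\ve^2)=0,\quad
c^2Cg=\sigma^2\beta\ve^2,\quad s_3\eta g=s_1\ve(\beta\eta+2g), \eqno(6)
$$
$$
p^2=-\frac{2s_1}{\ve g}\,[\eta\ve\gamma_1+c(\ve^2+g)],\quad pq=\frac{2s_1\ve}{g}. \eqno(7)
$$

Introduce the functions $b=A{\bf a}\cdot{\bs\gamma}=\ve\gamma_1+cC$, $N=A{\bs\gamma}\cdot{\bs\gamma}$, and
$$
D=CN-b^2=C\beta\sigma^2-g\gamma_1^2+2CA_{12}\gamma_1\gamma_2. \eqno(8)
$$
For real $\varphi$, both $N$ and $D$ are positive. The function $D$ is constant exactly when (5) holds. In that case, with ${\bf f}=\ve{\bf e}_1/C$, we have
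$$
A{\bs\gamma}=\beta\sigma{\bf m}+b({\bf a}+{\bf f}),\quad
{\bf M}=\beta Q{\bf m}+M_3({\bf a}+{\bf f}). \eqno(9)
$$

\vspace{2mm}
\textbf{Theorem 1.} \textit{Every proper precession about the vertical ${\bs\gamma}={\bs\nu}$ belongs to one of the families} (L), (H), (D).

\vspace{2mm}
{\bf Proof}. Since $u$ is not constant, we may treat trigonometric polynomials in $\varphi$ as rational functions of $u$. A nonzero real trigonometric polynomial of degree $j$ has $2j$ zeros in ${\mathbb C}^*={\mathbb C}\setminus\{0\}$. With $U={\bf s}\cdot{\bs\gamma}$, the integrals (2) give
$$
Nq=k-bp,\quad Dp^2=2(h+U)N-k^2. \eqno(10)
$$
Let $\Delta=\det A$. Take the scalar product of the first equation of (1) with $A{\bs\gamma}\times A{\bf a}$. Since ${\bs\omega}'=p'{\bf a}+q'{\bs\gamma}+pq\,{\bs\gamma}\times{\bf a}$, we get
$$
\Delta\sigma^2pq=({\bf M}\times{\bs\omega}+{\bf s}\times{\bs\gamma})\cdot(A{\bs\gamma}\times A{\bf a}). \eqno(11)
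$$
Denote
$$
{\bf w}=NA{\bf a}-bA{\bs\gamma},\quad E={\bf w}\cdot A{\bs\gamma},\quad
Z=N\,{\rm tr}\,A-2(A{\bs\gamma})^2.
$$
The coefficient of $q^2$ on the right of (11) is $-E$. The vectors ${\bs\gamma}$, $N{\bf a}-b{\bs\gamma}$, and $A^{-1}({\bs\gamma}\times{\bf a})$ are orthogonal with respect to the form $A$, which takes the values $N$, $ND$, and $D/\Delta$ on them. Therefore,
$$
{\rm tr}\,A=\frac{(A{\bs\gamma})^2}{N}+\frac{{\bf w}^2}{ND}+\frac{\Delta\sigma^2}{D}.
$$
Substituting $N{\bs\omega}=p(N{\bf a}-b{\bs\gamma})+k{\bs\gamma}$ into (11) and using this identity, we find
$$
(ED+\Delta\sigma^2bN)p^2-kDZp=k^2E+N^2\,{\bf s}\cdot{\bf w}. \eqno(12)
$$
As a quadratic form in ${\bs\gamma}$, the function $Z$ has the eigenvalues $A_i(A_j+A_k-A_i)\geqslant0$, at most one of which is zero. Hence $Z\not\equiv0$. By (10) and (12), \textit{if $k\ne0$, then $p$ is a rational function of $u$}. If $k=0$, then $b\not\equiv0$ and $h+U\not\equiv0$, and (12) turns into
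$$
\frac{2\Delta\sigma^2b}{D}+\frac{2E}{N}=\frac{{\bf s}\cdot{\bf w}}{h+U}. \eqno(13)
$$

Note also that \textit{$p$ can be constant only if $\delta=\ve=0$}. Indeed, $q$ is then rational in $u$, and $\partial=-pu\,d/du$ does not raise the order of growth at $u=\infty$. One of the terms $s_3\nu_+$, $s_-\nu_+$ in (4) grows like $u$, so ${\bs\omega}$ is unbounded. Thus $\omega_+$ grows like $u^j$ with $j\geqslant1$, while $r$ and $\omega_-$ are $O(u^{j-1})$. The only terms of order $u^{2j}$ in (4) are $\ve\omega_+^2/2$ in the equation for $M_+$ and $-\delta\omega_+^2$ in the equation for $M_3$. Both must vanish.

We distinguish three cases.

1. Suppose that $D$ is not constant. By (8), it has the form $D_0+D_2u^2+\overline{D}_2u^{-2}$ with $D_0>2|D_2|>0$, and so has four simple zeros. If $k\ne0$, then by (10) the square of the rational function $p$ has at most simple poles in ${\mathbb C}^*$. Then $p$ is a trigonometric polynomial. It is constant because $Dp^2$ has degree at most three. This forces $\delta=\ve=0$, which is a contradiction. Hence $k=0$.

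At a zero of $D$ where $b\ne0$, we have $N\ne0$, and (13) shows that $h+U=0$. Each of the functions $b$ and $h+U$ has at most two zeros. Consequently, both have degree one, and $D={\rm const}\cdot b\,(h+U)$. In particular, $\ve\ne0$. Also $c\ne0$, since $D$ has no real zeros. Now $D$ has period $\pi$, and $b(\varphi+\pi)=cC-\ve\gamma_1$ is prime to $b$. Therefore, $h+U$ is proportional to $cC-\ve\gamma_1$. Comparing with (8), we obtain $A_{12}=s_2=0$, $gs_1\ne0$, the second relation of (6), and
$$
h+U=s_1\Bigl(\gamma_1-\frac{cC}{\ve}\Bigr),\quad
D=\frac{g}{\ve^2}(c^2C^2-\ve^2\gamma_1^2),\quad
N=\frac{b}{\ve^2}\,[\eta\ve\gamma_1+c(\ve^2+g)].
$$
Equations (10) now give (7). Since $p$ is not constant, $\eta\ne0$.

For $\gamma_1=-c(\ve^2+g)/(\eta\ve)$, we have $N=0$, $b=-2cg/\eta$, and $D=-b^2\ne0$, so that $h+U\ne0$. By (13), the function $E=-b(A{\bs\gamma})^2$ vanishes at this point. Substituting these values into the identity
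$$
(A{\bs\gamma})^2-\beta N=(A_{11}\gamma_1+\ve c)(\eta\gamma_1+\ve c)+b(b-\beta c),
$$
we get the first relation of (6). Finally, divide (13) by $\gamma_1$ and let $\gamma_1\to\infty$. This yields
$$
-2\ve(\beta+g/\eta)=-\ve\beta-gs_3/s_1,
$$
which is the third relation of (6). The motion belongs to (D).

2. Suppose that $D$ is constant and $\ve\ne0$. Then $N=(D+b^2)/C$ has degree two, and at its zeros $b^2=-C\beta\sigma^2$. By (9),
$$
(A{\bs\gamma})^2=\beta^2\sigma^2+2\beta b\,(b/C-c)+b^2(1+{\bf f}^2).
$$
At the zeros of $N$, the real part of this expression is negative, so $E=-b(A{\bs\gamma})^2\ne0$ there. By (10), the algebraic function $p(u)$ is finite over ${\mathbb C}^*$. So is $q(u)$, because it satisfies the first equation of (10) and equation (11), whose leading coefficients $N$ and $-E$ have no common zeros.

For $k=0$, the function $q^2=2b^2(h+U)/(DN)$ would have poles in ${\mathbb C}^*$. Hence $k\ne0$, and $p,q$ are trigonometric polynomials. Counting degrees in (10), we see that $p$ has degree at most one and $q$ is constant. In terms of $M_3=Cp+bq$, the integrals (2) are
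$$
M_3^2+Dq^2=2C(h+U),\quad bM_3+Dq=Ck.
$$
Since $U$ has degree at most one, the first equation shows that $M_3$ and $U$ are constant. In particular, ${\bf s}\parallel{\bf a}$. The second equation gives $M_3=0$. The motion belongs to (H).

3. Suppose that $\delta=\ve=0$. Then $b,N,D$ are constant. If $k\ne0$, then $p$ is a trigonometric polynomial whose square has degree at most one, so $p$ and $U$ are constant. If $k=0$, then $b\ne0$, and (13) reads
$$
\frac{2\alpha bC}{N}=\frac{s_3D-\alpha b\,(U-cs_3)}{h+U}.
$$
For nonconstant $U$, this would imply $2C/N=-1$. Thus $U$ is constant for any $k$. It follows that ${\bf s}\parallel{\bf a}$ and, by (10), that $p,q$ are constant. The motion belongs to (L).

\vspace{2mm}

The closest earlier results are due to Gorr [5, 6]. They concern the precessions about the vertical in which $p$ or $q$ is constant, and the necessity of the condition $k=0$ for the remaining ones. To our knowledge, the uniqueness of Dokshevich's solution among the latter had not been proved for an arbitrary body. Theorem~1 establishes it.

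For an inclined axis, the angle of precession is no longer cyclic, and the problem does not reduce to identities in one variable. Suppose that ${\bf s}=s_3{\bf a}$ and ${\bs\gamma}$ is not vertical. With ${\bf l}=c\,{\bf m}-\sigma{\bf a}$, we have
$$
{\bs\nu}=\chi{\bs\gamma}+\rho({\bf n}\sin\psi+{\bf l}\cos\psi),\quad \psi'=q,
$$
where $\chi$ and $\rho\ne0$ are constants, $\chi^2+\rho^2=1$. Put $v=e^{-i\psi}$. Then $\partial v=-qv$, $\nu_+=uX$, $\nu_-=X^*/u$, and $\nu_3=Y$, where
$$
X=\chi\sigma+\frac\rho2\Bigl[(1+c)v-\frac{1-c}{v}\Bigr],\quad X^*(v)=X(1/v),\quad
Y=\chi c-\frac{\rho\sigma}{2}\Bigl(v+\frac1v\Bigr). \eqno(14)
$$
Here $XX^*+Y^2=1$. The zeros of $X$ are simple, because the discriminant of $vX$ equals $\sigma^2$. The functions $\mu_\pm={\bf M}\cdot({\bf l}\pm i{\bf n})$ and $\mu_0={\bf M}\cdot{\bs\gamma}$ satisfy, by (1) and (2),
$$
\partial\mu_\pm=\pm[q\mu_\pm-s_3(\chi\sigma+\rho c\,v^{\mp1})],\quad
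\partial\mu_0=\frac{s_3\rho\sigma}{2}\Bigl(v-\frac1v\Bigr), \eqno(15)
$$
$$
\chi\mu_0+\frac\rho2\Bigl(v\mu_++\frac{\mu_-}{v}\Bigr)=k. \eqno(16)
$$

Consider the field ${\cal K}={\mathbb C}(u,v,p,q)$ of functions of $t$ generated by a proper precession. It is closed under $\partial$, and it is a finite extension of ${\mathbb C}(u,v)$. Indeed, if $u,v$ are algebraically dependent, then differentiation of their relation gives $p/q\in{\mathbb C}(u,v)$. If they are independent, then $A{\bf a}\cdot{\bs\nu}\not\equiv0$, and the area integral expresses $p$ linearly through $q$. In both cases the energy integral becomes a quadratic equation for $q$, whose leading coefficient is nonzero because $A$ is positive definite.

If $u,v$ are dependent, ${\cal K}$ is the function field of a compact Riemann surface. Each point of this surface, or \textit{place}, defines an absolute value $\|x\|=e^{-\ord x}$. Complex conjugation acts on ${\cal K}$; it fixes $p,q$ and inverts $u,v$. Up to conjugation, every place is of one of the types
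$$
\begin{array}{llll}
0:&\|u\|=1,\ \|v\|=1;\qquad &{\rm I}:&\|u\|>1,\ \|v\|=1;\\
{\rm II}:&\|u\|=1,\ \|v\|>1;\qquad &{\rm III}:&\|u\|>1,\ \|v\|\ne1.
\end{array}
$$
If $u,v$ are independent, we use a single absolute value, called the \textit{generic place}. To define it, we embed ${\cal K}$ in the field of Puiseux series in $1/u$ whose coefficients are algebraic functions of $v$. Then $\|u\|>1$, and all nonzero elements of ${\mathbb C}(v)$ have absolute value one.

The symbols $O$ and $o$ will refer to the chosen place: $x=O(y)$ means $\|x\|\leqslant\|y\|$, and $x=o(y)$ means $\|x\|<\|y\|$. At a point of the Riemann surface, for $x\ne0$,
$$
\frac{\partial x}{x}=-p\Bigl(\frac{\ord x}{\ord u}+o(1)\Bigr),\qquad
\frac{\partial x}{x}=-q\Bigl(\frac{\ord x}{\ord v}+o(1)\Bigr), \eqno(17)
$$
each formula being valid when its denominator is nonzero. At a place of type I, $\|q/p\|=\|v-v_0\|<1$, where $v_0$ is the value of $v$. For type II, $\|p\|<\|q\|$. For type III, $p/q=\ord u/\ord v+o(1)$.

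For a vector, let $\|\cdot\|$ be the maximum over its components, and put $\Lambda=\max(\|p\|,\|q\|)$. At all the listed places, $\|{\bf M}\|=\|{\bs\omega}\|=\max(\|\omega_+\|,\|p\|)\geqslant\Lambda$. Except for type 0, we also have
$$
\|\partial x\|\leqslant\Lambda\|x\|,\qquad \|\nu_+\|\leqslant\|{\bs\omega}\|^2. \eqno(18)
$$
The first inequality follows from (17) or, at the generic place, from termwise differentiation. The second then follows from (4). At the generic place and at places of type III,
$$
\|X\|=\|X^*\|=\|Y\|=V,\quad\mbox{where}\quad V=\max(\|v\|,\|1/v\|);
$$
in particular, $\|\nu_+\|>1$ there.

\vspace{2mm}
\textbf{Lemma.} (a) \textit{At a place of type $0$, ${\bs\omega}$ is finite.}

(b) \textit{At a place of type} I, \textit{$\|\nu_+\|\geqslant\|\omega_+/p\|$. If $\|\omega_+\|\leqslant\|p\|$ there, then $\|p\|\geqslant1$.}

(c) \textit{At a place of type} II, \textit{$\|q\|^2=\|v\|$, $\mu_+=O(1/q)$, and $\mu_-=O(q)$.}

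(d) \textit{Let $\|u\|>1$ and $\|\nu_+\|>1$. Then $\|{\bs\omega}\|>1$ and $\|M_-\|<\|{\bs\omega}\|$. If $\delta\ne0$, then $\|\omega_+\|\leqslant\|p\|$. If $\delta=0$ and $\ve\ne0$, then $\|\omega_+\|>\Lambda$.}

\vspace{2mm}
{\bf Proof}. (a) Otherwise $\Lambda>1$, and some $\mu\in\{\mu_+,\mu_-,\mu_0\}$ has a pole. Let $z$ be a local parameter. The relations $\partial u=-pu$ and $\partial v=-qv$ give $\|\partial z\|\geqslant\Lambda$. Then $\|\partial\mu\|>\Lambda\|\mu\|$, contrary to (15).

(b) Since the zeros of $X$ are simple, $\|\nu_+\|\geqslant\|u(v-v_0)\|=\|\omega_+/p\|$. Assume that $\|\omega_+\|\leqslant\|p\|<1$. By (18), $\nu_+=o(1)$, and hence $\omega_+=o(p)$. Also $\nu_-=o(1)$, so $Y=\pm1+o(1)$. The area integral gives $k=\pm Cp\,(1+o(1))$. This is impossible, since $\|k\|$ is $0$ or $1$.

(c) By (18), $\|v\|\leqslant\|q\|^2$. The largest of $\|\mu_\pm\|,\|\mu_0\|$ equals $\|{\bs\omega}\|=\|q\|>1$, and (16) gives $\mu_+=O(q/v)$. It remains to exclude the inequality $\|q\|^2>\|v\|$; assume that it holds. By (17), $\|\partial x\|=\|qx\|$ if $\|x\|\ne1$, and $\|\partial x\|<\|q\|$ if $\|x\|=1$. Since $\|\partial\mu_0\|=\|v\|$, it follows that $\|q\|\ne\|v\|$ and $\|\mu_0\|\ne\|q\|$. Therefore, $\|\mu_-\|=\|q\|$, and $\|\partial(\mu_-/v)\|=\|q^2/v\|>1$. But, by (15), $\partial(\mu_-/v)=s_3(\rho c+\chi\sigma/v)=O(1)$.

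(d) The first inequality follows from (18). Since $\nu_-$, $Y$, and $k$ are $o(\nu_+)$, the area integral gives the second. By (3), it means that $\|\delta\omega_++\ve r\|<\|{\bs\omega}\|=\max(\|\omega_+\|,\|r\|)$. Together with $q=o(\omega_+)$, this yields the last two assertions.

\vspace{2mm}
\textbf{Theorem 2.} \textit{Every proper precession in which ${\bf s}\parallel{\bf a}$ and ${\bs\gamma}$ is not vertical belongs to one of the families} (G), (B).

\vspace{2mm}
{\bf Proof}. We denote components along ${\bf m},{\bf n},{\bf l}$ by the corresponding subscripts. Note that $\sigma\nu_m=\chi-cY$ and, by (15),
$$
M_n'=cqM_m-QM_3-s_3\nu_m. \eqno(19)
$$
By (1), $M_3'=QM_n$. Under condition (5), formula (9) gives $M_n=f_nM_3$ and $M_m=\beta Q+f_mM_3$, while $f_n'=-pf_m$ and $p=M_3/C-Qf_m-cq$. In this case, (2) and (19) take the form
$$
\begin{array}{c}
\beta Q^2+M_3^2/C=2(h+s_3Y),\qquad M_3({\bf f}\cdot{\bs\nu}+Y)+\beta Q\nu_m=k,\\[2mm]
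f_mM_3^2/C-(1+{\bf f}^2)QM_3+\beta cqQ=s_3\nu_m.
\end{array} \eqno(20)
$$
We distinguish four cases.

1. Let $\delta=\ve=0$. Then ${\bf f}=0$ and $M_3$ is constant. By (20), $Q^2$ is a polynomial in $Y$ of degree exactly one, and $QM_3$ is a polynomial in $Y$. Hence $M_3=0$, and
$$
2c\,(h+s_3Y)=s_3(\chi-cY). \eqno(21)
$$
As $Y$ is not constant, (21) implies $c=\chi=0$. Then $p=0$, and the precession is not proper.

2. Let $\delta\ne0$, and let $u,v$ be independent. Apply part (d) of the lemma at the generic place. We get $\|{\bs\omega}\|=\|p\|=\|r\|>1$ and $M_-=o(p)$. Since ${\bf M}\cdot{\bs\omega}=O(1)$, also $M_3=o(p)$. Thus both $\delta\omega_++\ve r$ and $\ve\omega_+/2+Cr$ are $o(r)$. The determinant of these two forms must vanish, which is condition (5). In particular, $\ve\ne0$.

We have $\|{\bf f}\cdot{\bs\nu}\|=\|f_m\|=\|u\|$. The second equation of (20) gives $\|uM_3\|\leqslant\max(1,\|Q\|)$. The first then shows that $\|Q\|=1$, so $M_3=O(1/u)$ and $\beta Q^2=2(h+s_3Y)+o(1)$. The leading terms of the third equation yield (21). Hence $c=\chi=0$ and $\nu_m=0$.

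If $M_3\not\equiv0$, the third equation reduces to $f_mM_3=C(1+{\bf f}^2)Q$. Since $f_n/f_m=-i+o(1)$, the second equation becomes $-iC(1+{\bf f}^2)Q\nu_n=k+o(1)$. Squaring, we find that $(h+s_3Y)(1-Y^2)$ is constant, which is false. Thus $M_3=0$, and the motion belongs to (B).

3. Let $\delta\ne0$, and let $u,v$ be dependent. By (d), there are no places of type III, since $\|\omega_+\|>\|q\|=\|p\|$ at such a place. At a place of type I, parts (b) and (d) give $\|\omega_+\|\leqslant\|p\|$ and $\|p\|\geqslant1$. The functions $\mu_\pm$ are finite there. Otherwise, by (17), we would have $\|\partial\mu_\pm\|=\|p\mu_\pm\|>\max(\|q\mu_\pm\|,1)$, contrary to (15).

Together with (a) and (c), this shows that $v\mu_+^2$ and its conjugate $\mu_-^2/v$ are finite at all places of types 0, I, II. Hence $v\mu_+^2$ has no poles on the Riemann surface. It is constant, that is, $\mu_+=\kappa e^{i\psi/2}$ with $\kappa\in{\mathbb C}$. From (15),
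$$
\kappa q=2s_3(\chi\sigma e^{-i\psi/2}+\rho c\,e^{i\psi/2}). \eqno(22)
$$

If $\kappa=0$, then $c=\chi=0$ and $M_3=-M_l=0$, $M_n=0$. For $M_3=0$, we have ${\bf M}=QB{\bf m}$, where $B$ is the $2\times2$ matrix with the entries $A_{ij}-A_{i3}A_{j3}/C$. The identity $B{\bf m}\cdot{\bf n}=0$ means that $B$ is scalar. This is condition (5), and the motion has all the properties listed in (B).

Suppose that $\kappa\ne0$. Since $q$ is real, (22) implies $|\chi\sigma|=|\rho c|\ne0$. Replacing $(\rho,\psi)$ by $(-\rho,\psi+\pi)$ if necessary, we may assume that $\chi\sigma=\rho c$. Then $\kappa$ is real, and
$$
\psi'=q_0\cos(\psi/2),\quad M_l=\kappa\cos(\psi/2),\quad M_n=\kappa\sin(\psi/2),
$$
where $q_0\ne0$ is a constant. As $t\to+\infty$, the angle $\psi$ has a limit, $q\to0$, and $M_n\to\pm\kappa$. By (16), $\mu_0$ has a limit, and so do $M_m$ and $M_3$. On the other hand,
$$
(M_n,M_m,M_3)-p\,(\ve\cos\varphi,\ \ve\sin\varphi,\ C)\to0.
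$$
Therefore, $p$ has a limit $p_\infty$ with $\ve p_\infty\ne0$, and then $\cos\varphi$ and $\sin\varphi$ have limits. This contradicts $\varphi'=p$.

4. Let $\delta=0$ and $\ve\ne0$. Suppose that $\|\omega_+\|\leqslant\|p\|$ at a place of type I. Then $\|p\|\geqslant1$ by (b), $M_-=\ve p\,(1+o(1))$ by (3), and $\partial M_-=pM_-(1+o(1))$ by (4). Now (17) gives $\|p\|=\|M_-\|=\|1/u\|<1$, which is a contradiction.

Hence, by (b) and (d), at every place with $\|u\|>1$ we have $\|\nu_+\|>1$ and $\|\omega_+\|>\max(\Lambda,1)$. Fix such a place. The equation for $M_+$, the area integral, and the energy integral can be written as
$$
\begin{array}{l}
\ds F_1\equiv\frac\ve2\omega_+^2+s_3\nu_+=\alpha\,\partial\omega_++(\alpha-C)r\omega_++\ve\Bigl(\partial r+r^2-\frac{Q^2}{2}\Bigr),\\[3mm]
\ds F_2\equiv\frac\ve2(r\nu_++Y\omega_+)=k-\frac\alpha2Q(X+X^*)-CrY-\frac\ve2(r\nu_-+Y\omega_-),\\[3mm]
\ds F_3\equiv\frac\ve2r\omega_+-s_3Y=h-\frac12(\alpha Q^2+Cr^2)-\frac\ve2r\omega_-.
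\end{array} \eqno(23)
$$
The right-hand sides show that $F_1=o(\omega_+^2)$ and $\|F_2\|<V\|\omega_+\|$. For type I, we have $V=1$ and $\|r\nu_+\|\geqslant\|\omega_+\|$ by (b). At the other places, $\|Y\omega_+\|=V\|\omega_+\|$. In all cases, therefore,
$$
\ve\omega_+^2=-2s_3\nu_+(1+o(1)),\qquad Y\omega_+=-r\nu_+(1+o(1)). \eqno(24)
$$
The second equation of (1) now gives
$$
\partial\nu_+=Y\omega_+-r\nu_+=-2r\nu_+(1+o(1)). \eqno(25)
$$
At a place of type I, this and (17) would imply $\|\nu_+\|=\|u\|^2$, whereas $\nu_+=O(u)$. Thus there are no places of type I.

At the generic place or a place of type III, relations (24) give
$$
r=-\frac{QY}{X}(1+o(1)),\qquad \|r\|=\|Q\|=\Lambda,\qquad \|Q\|^2=V/\|u\|. \eqno(26)
$$
Take the logarithmic derivative of the first relation of (24). By (18) and (25), we get $\partial\omega_+=-r\omega_+(1+o(1))$, and hence $F_1=-Cr\omega_++o(Q\omega_+)$.

The left-hand sides of (23) satisfy the identity $\omega_+F_2-\nu_+F_3-YF_1=0$. Substitute the right-hand sides into it and divide by $u$. The terms $CrQY$ cancel. Using (26) and $XX^*=1-Y^2$, we obtain
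$$
hX-kQ=\frac{Q^2}{2X}\,[(C+\alpha)Y^2-\alpha]+o(Q^2Y).
$$
Consequently,
$$
\|hX-kQ\|=\|Q\|^2V. \eqno(27)
$$
At the generic place, $V=1$ and $\|Q\|<1$. The left-hand side of (27) is then $0$, $1$, or $\|Q\|$, so (27) fails. Hence $u,v$ are dependent. Since $u$ has a pole, a place of type III exists. At any such place, (14) and (26) give
$$
\frac{\ord u}{\ord v}=\frac pq+o(1)=-\frac{\sigma Y}{X}-c+o(1)=\pm1-2c, \eqno(28)
$$
where the upper sign corresponds to $\|v\|>1$. Thus $\|u\|=V^{1\mp2c}$ and $\|Q\|=V^{\pm c}$. As $|c|<1$, we have $\|Q\|^2V>\|Q\|$, and (27) reduces to $\|hX\|=\|Q\|^2V$. Therefore, $\|Q\|=1$ and $c=0$. In particular, $p$ and $q$ are finite at all places of type III.

It remains to examine type II. For $c=0$,
$$
\mu_+=-\frac{\ve q}{2}\Bigl(u+\frac1u\Bigr)+p\Bigl[\frac\ve2\Bigl(u-\frac1u\Bigr)-C\Bigr].
$$
Since $\mu_+$ and $p$ are $o(q)$, the value $u_0$ of $u$ equals $\pm i$. Put $x=u/u_0-1$ and $j=\ord x/\ord v$. By (17), $p=jqx\,(1+o(1))$, so that
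$$
\mu_+=p\,[\ve u_0(1-1/j)-C+o(1)].
$$
The constant in brackets has the real part $-C\ne0$. By (c), $\|p\|=\|\mu_+\|<1$.

We see that $p$ has no poles and vanishes at every place of type II. Hence $p$ is a nonzero constant, and there are no such places. Then $q$ has no poles and is also constant, and $p=\pm q$ by (28). Finally, (19) gives $s_3\chi=-Cpq$, and the last equation of (15) gives $\ve p^2\cos\varphi=s_3\rho\sin\psi$. It follows that $s_3^2=(C^2+\ve^2)p^4$. The motion belongs to (G).

\vspace{2mm}

The center of mass stays in a fixed plane precisely when ${\bf s}\cdot{\bs\gamma}$ is constant for some unit vector ${\bs\gamma}$ fixed in space. Theorems 1 and 2 therefore have the following consequence. \textit{The center of mass of a heavy body describes a plane curve only at rest, in rotations about a fixed axis, and in the precessions of Lagrange, Hess, Grioli, and Bressan.}

We now drop the assumptions on the axes. From here on, ${\bf e}_1,{\bf e}_2,{\bf e}_3$ are the principal axes of inertia. Consider a body satisfying Steklov's conditions [8, 10]
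$$
A={\rm diag}\,\{A_1,A_2,A_3\},\quad A_1>2A_3,\quad A_2\ne A_1,\quad {\bf s}=s_1{\bf e}_1. \eqno(29)
$$

\vspace{2mm}
\textbf{Theorem 3.} \textit{Every body satisfying $(29)$ admits a proper precession which, for any choice of its axes, belongs to none of the five classical families. The axis ${\bs\gamma}$ can be taken horizontal if $A_2<A_1$, and neither horizontal nor vertical if $A_2>A_1$.}

\vspace{2mm}
{\bf Proof}. Put $\lambda_i=\tau/(2A_i-A_1)$ with $\tau>0$, and $S={\rm diag}\,\{\lambda_1,\lambda_2,\lambda_3\}$. The triangle inequality gives $2A_2>A_1$. Hence the $\lambda_i$ are distinct, and $\lambda_1,\lambda_2>0>\lambda_3$. Choose $\tau$ and a sign so that
$$
A_1(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)=\pm2s_1.
$$
The equation ${\bf x}'={\bf x}\times S{\bf x}$ preserves ${\bf x}^2$ and ${\bf x}\cdot S{\bf x}$. Take a solution with ${\bf x}^2=1$ and ${\bf x}\cdot S{\bf x}=0$. This curve contains no equilibria, so ${\bf x}$ runs through a whole oval on a nondegenerate quadratic cone.

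Let $R{\bf e}=2({\bf x}\cdot{\bf e}){\bf x}-{\bf e}$ be the half-turn about ${\bf x}$, and let ${\bs\omega}=2S{\bf x}$. Since ${\bf x}\times{\bf x}'=-S{\bf x}$, we have $(R{\bf e})'=R{\bf e}\times{\bs\omega}$ for any constant ${\bf e}$. Thus the vectors $R{\bf e}$ are fixed in space. Put ${\bs\nu}=\pm R{\bf e}_1$. From $2AS=\tau I+A_1S$, we get ${\bf M}=\tau{\bf x}+A_1S{\bf x}$ and
$$
{\bf M}'-{\bf M}\times{\bs\omega}=A_1(S-\lambda_1I){\bf x}'
=A_1(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)\,x_1\,(0,-x_3,x_2)={\bf s}\times{\bs\nu}.
$$
So equations (1) hold. The direction of ${\bs\omega}$ varies, and the motion is not a rotation about a fixed axis.

Let $\{i,j\}=\{1,2\}$ with $\lambda_i>\lambda_j$. Define the unit vectors
$$
{\bf a}_\pm=\frac{\sqrt{\lambda_i-\lambda_j}\;{\bf e}_i\pm\sqrt{\lambda_j-\lambda_3}\;{\bf e}_3}{\sqrt{\lambda_i-\lambda_3}},\qquad
{\bf a}={\bf a}_+,\quad {\bs\gamma}=R{\bf a}_-.
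$$
Then $(\lambda_i-\lambda_3)({\bf x}\cdot{\bf a}_+)({\bf x}\cdot{\bf a}_-)={\bf x}\cdot S{\bf x}-\lambda_j{\bf x}^2=-\lambda_j$, whence
$$
{\bf a}\cdot{\bs\gamma}=2({\bf x}\cdot{\bf a}_+)({\bf x}\cdot{\bf a}_-)-{\bf a}_+\cdot{\bf a}_-
=-\frac{\lambda_i+\lambda_3}{\lambda_i-\lambda_3}.
$$
The motion is a precession. The number $|{\bs\gamma}\cdot{\bs\nu}|=|{\bf a}_-\cdot{\bf e}_1|$ is zero for $A_2<A_1$, when $i=2$. It lies strictly between $0$ and $1$ for $A_2>A_1$, when $i=1$.

Assume that the same motion is a precession with a vertical or a barycentric axis. Since $R$ is symmetric, in either case ${\bf e}\cdot R{\bf e}_1$ is constant for some constant unit vector ${\bf e}$. Then $x_1({\bf e}\cdot{\bf x})$ is constant on the oval, so this quadratic form is a linear combination of ${\bf x}^2$ and ${\bf x}\cdot S{\bf x}$. This requires ${\bf e}=\pm{\bf e}_1$ and $\lambda_2=\lambda_3$, which is a contradiction.

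\vspace{2mm}

The solution of (1) used here is Steklov's. The congruence of its moving and fixed axoids, expressed above by the half-turn $R$, goes back to Fabbri [11]. The passage from a quadratic cone to two rotations is an instance of the factorization of rational motions [12]. We have not found in the literature the observation that Steklov's motion is a precession. For example, if $A={\rm diag}\,\{5,4,2\}$, the body axis directed along $(0,1,3)$ keeps the angle $\pi/3$ with a fixed horizontal line.

Thus, the precessions with a vertical or a barycentric axis are exhausted by the five classical families. Precessions with neither property exist by Theorem~3; their complete classification is not obtained here.

\vspace{3mm}
R E F E R E N C E S
\vspace{2mm}

1.~\textit{W.\,Hess}, Math. Ann. \textbf{37}, 153--181 (1890).

2.~\textit{G.\,Grioli}, Ann. Mat. Pura Appl. (4) \textbf{26}, 271--281 (1947).

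3.~\textit{A.\,Bressan}, Rend. Sem. Mat. Univ. Padova \textbf{27}, 276--283 (1957).

4.~\textit{A.\,I.\,Dokshevich}, Closed-Form Solutions of the Euler--Poisson Equations (Naukova Dumka, Kiev, 1992) [in Russian].

5.~\textit{G.\,V.\,Gorr}, J. Appl. Math. Mech. \textbf{67}, 511--523 (2003).

6.~\textit{G.\,V.\,Gorr}, Prikl. Mat. Mekh. \textbf{38}, 451--458 (1974).

7.~\textit{A.\,A.\,Deriglazov}, arXiv:2506.19819 (2025).

8.~\textit{V.\,A.\,Steklov}, Trudy Otd. Fiz. Nauk Obshch. Lyubit. Estestvozn. \textbf{10} (1), 1--3 (1899).

9.~\textit{S.\,Kowalevski}, Acta Math. \textbf{12}, 177--232 (1889).

10.~\textit{A.\,P.\,Markeev}, Regular Chaotic Dyn. \textbf{10} (1), 81--93 (2005).

11.~\textit{R.\,Fabbri}, Atti Accad. Naz. Lincei, Rend. (6) \textbf{19}, 407--415 (1934).

12.~\textit{G.\,Heged\"us, J.\,Schicho, and H.-P.\,Schr\"ocker}, Mech. Mach. Theory \textbf{69}, 142--152 (2013).

\end{document}
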